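\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Rema}[Teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rH}{{\rm H}}
\newcommand{\rT}{{\rm T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A Convexity Proof of the Uniqueness of Invariant Lagrangian Graphs
in a Homology Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox[c]{4.5 in}
{\small Fathi, Giuliani and Sorrentino deduced from Aubry--Mather theory
that a Tonelli Hamiltonian has at most one Schwartzman strictly ergodic
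invariant Lagrangian graph in each homology class. We obtain this by
integrating one elementary fact: the slope of a chord of a convex function
lies between the slopes at its endpoints. The argument involves no action
functional and does not need superlinearity. The two further assertions of
their theorem, on Aubry sets and on Mather's $\alpha$-function, are proved
directly from the definitions.}
\end{center}

\section{Introduction}\label{intro}

KAM theory constructs invariant tori with a prescribed rotation vector, and
its methods also give local uniqueness statements
\cite{BroerTakens,Salamon}. These leave room for a second torus with the same
rotation vector, distant from the first or less regular. For Tonelli
Hamiltonians, Fathi, Giuliani and Sorrentino \cite{FGS} ruled this out. More
generally, they showed that on the cotangent bundle of any closed manifold a
Schwartzman strictly ergodic invariant Lagrangian graph is determined by its
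homology class. Their proof identifies the graph with a Mather set and with
an Aubry set. It draws on Mather's graph theorem \cite{Mather91}, on the
relation between Aubry sets and critical subsolutions \cite{Fathi}, and on
the duality between Mather's functions $\alpha$ and $\beta$.

The purpose of this note is to prove the same theorem without any of these
results. Given two invariant Lagrangian graphs, join them by a segment in
each fiber. The Hamiltonian is convex along each segment, and the slope of
its chord is the same in all fibers, because each graph lies in an energy
level. The slopes at the two endpoints, averaged over invariant measures, are
read off from the rotation vectors. If the rotation vectors agree, the three
slopes must agree on the supports of the measures, and there the segments
reduce to points. This is the entire uniqueness proof. The theorem of
\cite{FGS} also contains two assertions about Aubry sets and $\alpha$. In
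\cite{FGS} they precede uniqueness; here they are independent complements.
Apart from the Legendre transform, their proofs need only Rademacher's theorem
and weak compactness of probability measures.

The closest earlier argument that we know is in Sorrentino's lecture notes
\cite[Section 3]{SorNotes}, and goes back to the Weierstrass method used in
\cite[Appendix 2]{Mather91}. There Fenchel's inequality shows that a measure
on a KAM torus minimizes the Lagrangian action in its homology class, and that
measures off the torus are not minimizing. Applied to two tori, this already
gives uniqueness without the graph theorem. Our Lemma~\ref{key} is equivalent
to that comparison under the Legendre transform; the simplification is that
the Lagrangian and the minimization problem disappear, and superlinearity with
them. Integrating a convexity inequality against an invariant measure is also
the method behind the $L^2$ estimates of Evans and Gomes \cite{EvansGomes},
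and playing two such inequalities against each other is the uniqueness
argument of Lasry and Lions for mean field games \cite{LasryLions}. For the
assertion on Aubry sets we borrow Ma\~n\'e's potential \cite{Mane} and Fathi's
idea of calibration \cite{Fathi}, proving the little that we need.

Section~\ref{setting} contains the definitions and the main statements.
Section~\ref{proofs} proves the theorem of \cite{FGS} in full, and
Section~\ref{kam} applies it to KAM tori.

\section{Setting and Main results}\label{setting}

Throughout, $M$ is a closed connected Riemannian manifold and
$\pi:\rT^*M\to M$ is the projection. We call a continuous $1$-form $\eta$
{\it closed} if it is locally the differential of a $C^1$ function. Its
integrals along loops define a class $[\eta]\in\rH^1(M;\R)$, which vanishes
exactly when $\eta=df$ for some $f\in C^1(M)$.

\begin{Def}
A {\it Lagrangian graph} is a set $\Lambda=\{(x,\eta_x):x\in M\}$, where
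$\eta$ is a Lipschitz closed $1$-form. Its {\it cohomology class} is
$c_\Lambda=[\eta]$.
\end{Def}

\begin{Def}
A {\it Tonelli Hamiltonian} is a $C^2$ function $H:\rT^*M\to\R$ that is
superlinear in the fibers and has $\partial^2H/\partial p^2$ positive
definite everywhere.
\end{Def}

Fix such an $H$. Its sublevels are compact and invariant, so its flow $\Phi_t$
is complete. The velocity of a projected orbit is
$$V(x,p)=\frac{\partial H}{\partial p}(x,p)\in\rT_xM .$$
By an {\it invariant measure} we mean a compactly supported Borel probability
measure on $\rT^*M$ preserved by $\Phi_t$. Every weak limit, as
$T\to+\infty$, of the time averages over $[0,T]$ along an orbit is such a
measure (Krylov--Bogolyubov). If $\mu$ is invariant and $f\in C^1(M)$, then
$$\int df(V)\,d\mu=\frac{d}{dt}\Big|_{t=0}\int f\circ\pi\circ\Phi_t\,d\mu=0 .$$
Hence there is a unique $\rho(\mu)\in\rH_1(M;\R)$, the {\it rotation vector}
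or asymptotic cycle of $\mu$ \cite{Mather91,Schwartzman}, such that
\begin{equation}\label{rot}
\int\theta(V)\,d\mu=\langle[\theta],\rho(\mu)\rangle
\qquad\text{for every continuous closed $1$-form }\theta .
\end{equation}

\begin{Def}[\cite{FGS}]
An invariant Lagrangian graph $\Lambda$ is {\it Schwartzman strictly ergodic
with homology class $\rho$} if every invariant measure carried by $\Lambda$
has rotation vector $\rho$, and at least one of them has support equal to
$\Lambda$.
\end{Def}

\noindent{\bf Main Result} (Fathi--Giuliani--Sorrentino).
{\it Two Schwartzman strictly ergodic invariant Lagrangian graphs with the
same homology class coincide.} [Theorems~\ref{unique} and~\ref{full},
Section~\ref{proofs}]

\medskip

When $M=\T^n$ we identify $\rT^*M$ with $\T^n\times\R^n$ and $\rH_1(M;\R)$
with $\R^n$.

\begin{Def}\label{defkam}
An invariant Lipschitz graph $\TT\subset\T^n\times\R^n$ is a {\it KAM torus
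with rotation vector $\rho$} if there is a homeomorphism $\varphi:\T^n\to\TT$,
with $\pi\circ\varphi$ homotopic to the identity, such that
$\Phi_t(\varphi(x))=\varphi(x+t\rho)$ for all $x$ and $t$.
\end{Def}

\begin{Cor}[\cite{FGS}]\label{corkam}
Two Lagrangian KAM tori of $H$ with the same rotation vector coincide.
\end{Cor}

\section{Convexity and Lagrangian graphs}\label{proofs}

The first lemma is classical. We include its proof because our graphs are only
Lipschitz.

\begin{Lem}\label{energy}
The Hamiltonian is constant on every invariant Lagrangian graph.
\end{Lem}

\begin{proof}
Let the graph be that of $\eta$, and work in a chart. At almost every $x$ the
map $\eta$ is differentiable, and its Jacobian matrix $S$ is symmetric, being
the distributional Hessian of a local primitive. The orbit through
$(x,\eta_x)$ satisfies $p(t)=\eta_{x(t)}$, and differentiation at $t=0$ gives
$-H_x=SH_p$. So the Lipschitz function $x\mapsto H(x,\eta_x)$ has gradient
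$H_x+S^{\top}H_p=0$ almost everywhere. Since $M$ is connected, it is constant.
\end{proof}

We call this constant the {\it energy} of the graph. Uniqueness comes from the
next inequality.

\begin{Lem}\label{key}
For $i=0,1$, let $\Lambda_i$ be an invariant Lagrangian graph with cohomology
class $c_i$ and energy $E_i$, carrying an invariant measure $\mu_i$. Then
\begin{equation}\label{sandwich}
\langle c_1-c_0,\rho(\mu_0)\rangle\;\le\;E_1-E_0\;\le\;
\langle c_1-c_0,\rho(\mu_1)\rangle ,
\end{equation}
and the first inequality is strict unless $\supp\mu_0\subseteq\Lambda_1$.
\end{Lem}

\begin{proof}
Let $\Lambda_i$ be the graph of $\eta_i$, and put $\sigma=\eta_1-\eta_0$. For
each $x$, the function $s\mapsto H(x,\eta_0+s\sigma)$ is convex, and strictly
so if $\sigma_x\ne0$. The slope of its chord over $[0,1]$ lies between its
derivatives at $0$ and at $1$:
$$\sigma\big(V(x,\eta_0)\big)\;\le\;E_1-E_0\;\le\;\sigma\big(V(x,\eta_1)\big),$$
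with strict inequalities wherever $\sigma_x\neq0$. Integrate the first
inequality against $\mu_0$ and the second against $\mu_1$, using \eqref{rot}.
By continuity, the first remains strict unless $\sigma$ vanishes on
$\pi(\supp\mu_0)$.
\end{proof}

\begin{Teo}\label{unique}
In the situation of Lemma~\ref{key}, suppose that $\supp\mu_0=\Lambda_0$. If
$\rho(\mu_0)=\rho(\mu_1)$, or if $c_0=c_1$, then $\Lambda_0=\Lambda_1$.
\end{Teo}

\begin{proof}
In both cases the outer terms of \eqref{sandwich} are equal. Hence
$\Lambda_0=\supp\mu_0\subseteq\Lambda_1$, and both sets are graphs over $M$.
\end{proof}

This proves the Main Result, together with the known analogue for cohomology
classes.

\begin{Rema}\label{local}
We have used only that $H$ is $C^2$ and strictly convex along the vertical
segments joining the two graphs. It need not be superlinear, or even defined
on the whole of $\rT^*M$.
\end{Rema}

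To state the theorem of \cite{FGS} in full, we recall three definitions. The
{\it Lagrangian}
$$L(x,v)=\sup_{p\in\rT^*_xM}\{p(v)-H(x,p)\}$$
is $C^2$ and uniformly superlinear. The map $(x,p)\mapsto(x,V(x,p))$ is a
homeomorphism of $\rT^*M$ onto $\rT M$, whose inverse is given by
$p=\partial L/\partial v$, and the supremum defining $L(x,v)$ is attained at
this $p$ only. {\it Mather's $\alpha$-function} is
$$\alpha(c)=\sup_{\nu\ \rm invariant}
\Big\{\langle c,\rho(\nu)\rangle-\int L(x,V)\,d\nu\Big\},
\qquad c\in\rH^1(M;\R).$$
It is finite by superlinearity. Admitting measures with noncompact support
would not change it, as one sees by restricting them to sublevels of $H$.

Finally, given $c$, choose a smooth closed form $\theta$ in this class and set
$$\ell(x,v)=L(x,v)-\theta_x(v)+\alpha(c),\qquad
\phi(x,y)=\inf_\gamma\int\ell(\gamma,\dot\gamma)\,dt\in[-\infty,+\infty),$$
where $\gamma$ ranges over the absolutely continuous curves from $x$ to $y$,
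of any positive duration. A curve $\gamma:\R\to M$ is {\it static} if
$$\int_a^b\ell(\gamma,\dot\gamma)\,dt=-\phi(\gamma(b),\gamma(a))
\qquad\text{for all }a<b .$$
The {\it Aubry set} $\cA^*_c\subset\rT^*M$ is the union of the orbits whose
projections to $M$ are static. This is Ma\~n\'e's standard definition
\cite{Mane} of the set denoted by $\mathcal L(\widetilde\cA_c)$ in \cite{FGS};
for its agreement with the other usual definitions see \cite{SorNotes} and
\cite[Proposition 3.4]{PPS}. No property of $\alpha$ or of $\cA_c^*$ will be
assumed.

\begin{Teo}[{\cite[Theorem 3.4]{FGS}}]\label{full}
Suppose that the invariant Lagrangian graph $\Lambda$ is Schwartzman strictly
ergodic with homology class $\rho$. Then:
\begin{itemize}
\item[{\rm(i)}] if $\cA^*_c$ meets $\Lambda$, then $c=c_\Lambda$ and
$\cA^*_c=\Lambda$;
\item[{\rm(ii)}] $\alpha$ is differentiable at $c_\Lambda$, with derivative
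$\rho$;
\item[{\rm(iii)}] no other invariant Lagrangian graph carries an invariant
measure with rotation vector $\rho$;
\item[{\rm(iv)}] no other invariant Lagrangian graph meets $\Lambda$.
\end{itemize}
\end{Teo}

\begin{proof}[Proof of {\rm(iii)} and {\rm(iv)}]
Assertion (iii) is contained in Theorem~\ref{unique}. If an invariant
Lagrangian graph $\Lambda_1$ meets $\Lambda$, the compact invariant set
$\Lambda\cap\Lambda_1$ carries an invariant measure. This measure is carried
by $\Lambda$, so its rotation vector is $\rho$, and (iii) gives
$\Lambda_1=\Lambda$.
\end{proof}

For the other two assertions, let $\Lambda$ be the graph of $\eta$, let $E$ be
its energy, and put
$$X(x)=V(x,\eta_x),\qquad D(x,v)=L(x,v)-\eta_x(v)+E .$$
Since $H(x,\eta_x)=E$, the definition of $L$ shows that $D\ge0$, with equality
only for $v=X(x)$. Thus the function $D(x,V)$ on $\rT^*M$ vanishes exactly on
$\Lambda$.

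\begin{proof}[Proof of {\rm(i)}]
Let $(x_0,\eta_{x_0})\in\cA_c^*$, and let $\theta,\ell,\phi$ be as above.

\smallskip
{\it Step 1: $\phi$ is bounded.} Concatenating curves gives the triangle
inequality for $\phi$. Unit speed geodesics, and constant curves of short
duration, give $\phi(x,y)\le C\,d(x,y)$ with $C=\max_{\|v\|\le1}|\ell|$. Since
a static curve exists, some value $\phi(x_1,y_1)$ is finite, and then
$\phi(x,y)\ge\phi(x_1,y_1)-2C\diam M$ for all $x,y$. It follows from the
triangle inequality that $\phi(y,y)=0$, and that every function
$u=\phi(y,\cdot)$ is Lipschitz and satisfies
\begin{equation}\label{dom}
u(\gamma(b))-u(\gamma(a))\le\int_a^b\ell(\gamma,\dot\gamma)\,dt
\qquad\text{for every curve }\gamma:[a,b]\to M .
\end{equation}

{\it Step 2: the mean of $\ell$ on $\Lambda$ is zero.} Let
$f_t(x)=\pi\Phi_t(x,\eta_x)$ be the flow of $X$. Because $D(x,X(x))=0$,
$$g(x):=\ell(x,X(x))=(\eta-\theta)(X(x))+\alpha(c)-E .$$
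By \eqref{rot}, all $f_t$-invariant probability measures give $g$ the same
integral,
$$\kappa=\langle c_\Lambda-c,\rho\rangle+\alpha(c)-E .$$
The orbit of $x_0$ is static, so
$\int_0^Tg(f_sx_0)\,ds=-\phi(f_Tx_0,x_0)$ is bounded in $T$. Taking a weak
limit of the time averages along this orbit, we find $\kappa=0$.

\smallskip
{\it Step 3: $c=c_\Lambda$.} Fix $y\in M$ and let $u=\phi(y,\cdot)$. For $t>0$
the continuous function
$$x\longmapsto\int_0^tg(f_sx)\,ds-u(f_tx)+u(x)$$
is nonnegative by \eqref{dom}. Its integral against an invariant measure of
full support is $t\kappa=0$, so it vanishes identically. At a point $x$ where
$u$ is differentiable, dividing by $t$ and letting $t\to0$ gives
$d_xu(X(x))=\ell(x,X(x))$. In the same way \eqref{dom} gives
$d_xu(v)\le\ell(x,v)$ for all $v$. Thus $X(x)$ minimizes
$v\mapsto\ell(x,v)-d_xu(v)$, whence
$$d_xu=\frac{\partial L}{\partial v}(x,X(x))-\theta_x=\eta_x-\theta_x .$$
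By Rademacher's theorem this holds almost everywhere, so the Lipschitz
function $u$ differs locally by a constant from a primitive of $\eta-\theta$.
Therefore $u\in C^1(M)$ and $du=\eta-\theta$. In particular $c=c_\Lambda$, and
$\kappa=0$ now reads $\alpha(c)=E$.

\smallskip
{\it Step 4: $\cA^*_c=\Lambda$.} Fix a primitive $w$ of $\eta-\theta$. By
Step~3, $\ell=D+dw$. Moreover $\phi(y,x)=w(x)-w(y)$ for all $x,y$, because $y$
was arbitrary and $\phi(y,y)=0$. For every curve we then have
$$\int_a^b\ell(\gamma,\dot\gamma)\,dt+\phi(\gamma(b),\gamma(a))
=\int_a^bD(\gamma,\dot\gamma)\,dt .$$
So an orbit has static projection if and only if $D(x,V)$ vanishes along it,
that is, if and only if it lies in $\Lambda$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
This is the usual argument for differentiating a maximum with respect to a
parameter. Choose smooth closed forms $\zeta_b$ representing the classes
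$b\in\rH^1(M;\R)$ and depending linearly on $b$, and fix a norm on this space.
By \eqref{rot} and the definitions of $\alpha$ and $D$,
$$r(b):=\alpha(c_\Lambda+b)-E-\langle b,\rho\rangle
=\sup_{\nu\ \rm invariant}
\int\big[\zeta_b(V)-\langle b,\rho\rangle-D(x,V)\big]\,d\nu .$$
Measures on $\Lambda$ make the integral zero, so $r\ge0$ and $r(0)=0$. We must
show that $r(b)=o(|b|)$.

By the superlinearity of $D$, there is a sublevel $K\supset\Lambda$ of $H$
outside which the integrand is negative for all $|b|\le1$. Since $K$ is
invariant and $r\ge0$, the supremum may be restricted to invariant measures on
$K$. These form a weakly compact set, so the supremum is attained at some
$\nu_b$:
$$0\le r(b)=\langle b,\rho(\nu_b)-\rho\rangle-\int D(x,V)\,d\nu_b .$$
The vectors $\rho(\nu_b)$ are bounded, hence $\int D(x,V)\,d\nu_b\to0$ as
$b\to0$. Every weak accumulation point of the $\nu_b$ is therefore an
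invariant measure carried by $\Lambda$, and has rotation vector $\rho$. Thus
$\rho(\nu_b)\to\rho$, and
$0\le r(b)\le\langle b,\rho(\nu_b)-\rho\rangle=o(|b|)$.
\end{proof}

\section{Global uniqueness of KAM tori}\label{kam}

It remains to check that the two meanings of ``rotation vector'' agree on a
KAM torus. The homotopy condition in Definition~\ref{defkam}, which is
implicit in \cite{FGS}, is needed for this. Without it, the tori $\{p=\rho\}$
and $\{p=-\rho\}$ of $H=\frac12|p|^2$ would both have rotation vector $\rho$.

\begin{proof}[Proof of Corollary~\ref{corkam}]
Let $\TT$ and $\varphi$ be as in Definition~\ref{defkam}. The image $\mu$ of
Lebesgue measure under $\varphi$ is invariant and has support $\TT$. The map
$\pi\circ\varphi$ lifts to $x\mapsto x+\psi(x)$ on $\R^n$, with $\psi$
continuous and $\Z^n$-periodic. Hence
$$\int_0^1V\big(\Phi_t(\varphi(x))\big)\,dt=\rho+\psi(x+\rho)-\psi(x).$$
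Integration over $x\in\T^n$ gives $\rho(\mu)=\int V\,d\mu=\rho$. Now apply
Theorem~\ref{unique}.
\end{proof}

If the components of $\rho$ are rationally independent and $\varphi$ is a
$C^1$ diffeomorphism, the torus is automatically Lagrangian, by a result of
Herman \cite[Proposition 3.2]{Herman}. This covers the tori given by the KAM
theorem. By Remark~\ref{local}, the proof of Corollary~\ref{corkam} also
applies as it stands to a fiberwise strictly convex $C^2$ Hamiltonian defined
only on $\T^n\times B$, with $B\subset\R^n$ an open ball. In that setting,
which is the usual one in KAM theory, there is no need to extend $H$ to a
Tonelli Hamiltonian.

\end{document}
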